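\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\cH{{\mathcal H}}

\begin{document}

\title[Hilbert's inequality with power weights]{Hilbert's inequality with power weights and the norm of the Hilbert matrix on $K^p_\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inequality
\[
\sum_{m,n=1}^{\infty}\Big(\frac nm\Big)^{s-\frac1p}\frac{a_mb_n}{m+n-1}\leq\frac{\pi}{\sin\pi s}\Big(\sum_{m=1}^{\infty}a_m^p\Big)^{\frac1p}\Big(\sum_{n=1}^{\infty}b_n^q\Big)^{\frac1q}
\]
in the whole range $0<s<1$. The case $s=\frac1p$ is classical, and the case $s=\frac1q$ is due to Daskalogiannis, Galanopoulos and Papadimitrakis. The inequality holds for every $p$ exactly when $s_0\le s\le1-s_0$, where $s_0=0.3218\ldots$ solves $\zeta(1+s)=\frac{\pi}{\sin\pi s}$. It holds for every $s$ exactly when $\max\{p,q\}\le p_0$, where $30\le p_0<40$. For $s<s_0$ it holds exactly up to a critical exponent $p^*(s)$, whose asymptotic behaviour we determine at both ends of $(0,s_0)$. As an application we describe the power weights for which the Hilbert matrix has norm $\frac{\pi}{\sin\pi s}$ on the corresponding Hardy--Littlewood space.
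\end{abstract}

\maketitle

\section{Preliminaries}

Throughout, $p$ and $q$ are conjugate exponents and
\[
C_s=\frac{\pi}{\sin\pi s}=\int_0^\infty\frac{t^{-s}}{1+t}\,dt,\quad 0<s<1.
\]
For $1<p<\infty$, Hilbert's inequality \cite[Th. 323]{HLP} says that the Hilbert matrix $\big(\frac1{m+n-1}\big)_{m,n\ge1}$ has norm $C_{1/p}$ on $\ell^p$.

The same matrix acts on the Taylor coefficients of a function $f(z)=\sum_{m\ge0}a_mz^m$ analytic in the unit disc:
\[
\cH(f)(z)=\sum_{n=0}^\infty\Big(\sum_{m=0}^\infty\frac{a_m}{m+n+1}\Big)z^n.
\]
By the work of Diamantopoulos and Siskakis \cite{D,DS}, of Dostani\'c, Jevti\'c and Vukoti\'c \cite{DJV}, and of Bo\v zin and Karapetrovi\'c \cite{BK}, the norm of $\cH$ is $C_{1/p}$ on the Hardy space $H^p$ and on the Bergman space $A^{2p}$.

For $1<p<\infty$ and real $\alpha$, let $K^p_\alpha$ be the space of those $f$ for which
\[
\|f\|_{K^p_\alpha}^p=\sum_{m=0}^\infty(m+1)^\alpha|a_m|^p<\infty.
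\]
Only $-1<\alpha<p-1$ is of interest here. For $\alpha\le-1$ the series $\sum\frac{a_m}{m+1}$ diverges for some $f\in K^p_\alpha$, and for $\alpha\ge p-1$ we have $\cH(1)\notin K^p_\alpha$. The choice $\alpha=0$ gives $\ell^p$, and $\alpha=p-2$ gives the Hardy--Littlewood space $K^p$. Daskalogiannis, Galanopoulos and Papadimitrakis \cite{DGP} proved that $\|\cH\|_{K^p\to K^p}=C_{1/p}$. Their theorem and the classical one are two cases of the formula
\begin{equation}\label{formula}
\|\cH\|_{K^p_\alpha\to K^p_\alpha}=\frac{\pi}{\sin\frac{\pi(1+\alpha)}p},
\end{equation}
and it is natural to expect \eqref{formula} for all $-1<\alpha<p-1$.

We prove that this expectation is correct when $\frac{30}{29}\le p\le30$, and that it is false in general: \eqref{formula} fails for $p=40$, $\alpha=7$. For large $p$ we locate the set of exceptional $\alpha$ up to an error $o(1)$ at each of its two ends.

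Formula \eqref{formula} has a counterpart for weighted Bergman spaces, conjectured by Karapetrovi\'c. Recently Wulan, Zhou and Zhu \cite{WZZ} proved that counterpart for $p=2,4,6,8,10$ and disproved it for $p\ge1100000$. Their counterexample rests on a point evaluation with $p$ large. The lower bound in \eqref{twosided} below has the same origin, but we use none of their results.

\section{A family of variants of Hilbert's inequality}

For $1\le p\le\infty$ and $0<s<1$, let $N(p,s)$ be the smallest constant such that
\begin{equation}\label{main}
\sum_{m,n=1}^{\infty}\Big(\frac nm\Big)^{s-\frac1p}\frac{a_mb_n}{m+n-1}\le N(p,s)\,\|(a_m)\|_{\ell^p}\|(b_n)\|_{\ell^q}
\end{equation}
for all non negative sequences. Interchanging $m$ and $n$ shows that
\begin{equation}\label{dual}
N(p,s)=N(q,1-s).
\end{equation}

We first recall what is known. Hilbert's inequality gives $N(p,\frac1p)=C_{1/p}$. The result closest to ours is \cite[Th. 1]{DGP}, which gives $N(p,\frac1q)=C_{1/q}$. If the denominator is changed to $m+n$, or the ratio $n/m$ to $(n-\frac12)/(m-\frac12)$, the kernel becomes homogeneous and the classical method applies; see Jameson and Lashkaripour \cite{JL} and the inequalities of Yang discussed in \cite[Section 2]{DGP}. Jin \cite{Jin} found exact norms for weights given by quotients of gamma functions, with a matrix that changes with the weight. The endpoint $p=1$ belongs to the circle of problems studied by Jameson \cite{Jam}. To our recollection, a change of behaviour near the exponent $0.32$ for the kernel $\frac1{m+n-1}$ was already noticed in \cite{Jam,JL}, and we claim no priority for the endpoint cases.

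The following quantities govern the problem:
\[
\rho_n=\rho_n(s)=\frac{n^s}{C_s}\sum_{m=1}^\infty\frac{m^{-s}}{m+n-1},\qquad
\tau=\tau(s)=1+2^{s-1}(\rho_1-1).
\]
In particular $\rho_1=\zeta(1+s)/C_s$.

\begin{theorem}\label{T1}
The equation $\zeta(1+s)=C_s$ has exactly one root $s_0=0.3218\ldots$ in $(0,1)$. We always have $N(p,s)\ge C_s$, and the cases of equality are as follows.
\begin{enumerate}
\item[(i)] If $s_0\le s\le1-s_0$, then $N(p,s)=C_s$ for all $1\le p\le\infty$.
\item[(ii)] If $0<s<s_0$, there is a finite number $p^*(s)$ such that $N(p,s)=C_s$ if and only if $p\le p^*(s)$.
\item[(iii)] If $1-s_0<s<1$, then $N(p,s)=C_s$ if and only if $q\le p^*(1-s)$.
\end{enumerate}
Moreover, if $0<s<s_0$ and $1<p<\infty$, then $1<\tau<\rho_1$ and
\begin{equation}\label{twosided}
\zeta(1+sq)^{p-1}\le N(p,s)^p\le\zeta(1+sq)^{p-1}+C_s^p\,\tau^{p-1}.
\end{equation}
\end{theorem}

The proof needs three lemmas. The first is a standard comparison of sums and integrals.

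\begin{lemma}\label{L1}
Let $\phi(t)=\int_0^\infty e^{-tu}k(u)\,du$, $t>0$, with $k>0$, and let $M$ be a positive integer. Whenever the integrals below are finite,
\begin{gather}
\sum_{j=1}^\infty j\phi(j)<\int_0^\infty t\phi(t)\,dt,\label{moment}\\
0\le\sum_{j=M}^\infty\phi(j)-\int_M^\infty\phi(t)\,dt-\frac{\phi(M)}2\le-\frac{\phi'(M)}{12}.\label{EM}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to consider $\phi(t)=e^{-tu}$ and then integrate against $k$. For this function the two assertions read $(2\sinh\frac u2)^{-2}<u^{-2}$ and
\[
0\le\frac1{1-e^{-u}}-\frac1u-\frac12=\sum_{j=1}^\infty\frac{2u}{u^2+4\pi^2j^2}\le\frac u{12}.\qedhere
\]
\end{proof}

Products of Laplace transforms are Laplace transforms, so the lemma applies to $t^{-a}(t+x)^{-b}$ for $a,b>0$ and $x\ge0$. The next lemma is the main tool of the paper. It will reduce an infinite family of inequalities to the first of them.

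\begin{lemma}\label{L2}
Let $0<s<1$, $v_1\ge0$, and $0\le v_n\le(n-1)^{-s}$ for $n\ge2$. Then
\[
\Delta(x)=x\sum_{n=1}^\infty\frac{v_n}{x+n-1}-C_sx^{1-s}
\]
is strictly decreasing for $x>0$.
\end{lemma}

\begin{proof}
By \eqref{moment} with $\phi(t)=t^{-s}(t+x)^{-2}$,
\[
\Delta'(x)+(1-s)C_sx^{-s}=\sum_{j=1}^\infty\frac{jv_{j+1}}{(x+j)^2}<\int_0^\infty\frac{t^{1-s}}{(x+t)^2}\,dt=(1-s)C_sx^{-s}.\qedhere
\]
\end{proof}

Taking $v_n=n^{-s}$ we find that
\begin{equation}\label{mono}
n^{1-s}(\rho_n-1)\ \text{ is strictly decreasing in }n.
\end{equation}
Also $\sum_m\frac{m^{-s}}{m+n-1}\ge\int_1^\infty\frac{t^{-s}}{t+n}\,dt\ge C_sn^{-s}-\frac1{(1-s)n}$. Hence
\begin{equation}\label{rho}
-\frac{n^{s-1}}{(1-s)C_s}\le\rho_n-1\le(\rho_1-1)n^{s-1},\quad n\ge1.
\end{equation}

Let $\mu$ be the measure on the positive integers with $\mu(\{n\})=\frac1n$, and put
\[
T_sf(n)=\sum_{m=1}^\infty\Big(\frac nm\Big)^s\frac{f(m)}{m+n-1}.
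\]
The substitution $a_m=m^{-1/p}f(m)$ shows that $N(p,s)$ is the norm of $T_s$ on $L^p(\mu)$. The adjoint of $T_s$ with respect to $\mu$ is $T_{1-s}$, and $T_s1(n)=C_s\rho_n$. Thus \eqref{rho} and \eqref{dual} give
\begin{equation}\label{ends}
N(\infty,s)=\max\{C_s,\zeta(1+s)\},\qquad N(1,s)=\max\{C_s,\zeta(2-s)\}.
\end{equation}
By the Riesz--Thorin theorem, $N(p,s)$ is finite for every $p$.

The third lemma uses Hardy's test sequences \cite[Th. 317]{HLP}, but retains one more term of the resulting expansion.

\begin{lemma}\label{L3}
Let $1<p<\infty$. Then $N(p,s)\ge C_s$. If equality holds, then
\begin{equation}\label{nec}
\sum_{n=1}^\infty\frac{\rho_n^p-1}n\le\pi\cot\pi s.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\epsilon<\frac{1-s}2$ and $f(m)=m^{-\epsilon}$. Then $\|f\|_{L^p(\mu)}^p=\zeta(1+p\epsilon)$ and $T_sf(n)=C_{s+\epsilon}n^{-\epsilon}\rho_n(s+\epsilon)$. Therefore
\[
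\sum_{n=1}^\infty\frac{\rho_n(s+\epsilon)^p-1}{n^{1+p\epsilon}}\le\zeta(1+p\epsilon)\Big(\frac{N(p,s)^p}{C_{s+\epsilon}^p}-1\Big).
\]
As $\epsilon\to0^+$, the left side tends to the convergent series in \eqref{nec}, by \eqref{rho} and dominated convergence. The right side tends to $-\infty$ if $N(p,s)<C_s$, which is therefore impossible. It tends to $\pi\cot\pi s$ if $N(p,s)=C_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have
\[
C_s-\frac1s=\int_0^1\frac{t^{-s}-t^s}{1+t}\,dt,\qquad
\zeta(1+s)-\frac1s=(1+s)\int_1^\infty\frac{\lceil t\rceil-t}{t^{2+s}}\,dt.
\]
The derivative of the first function is at least $2\int_0^1\frac{-\log t}{1+t}\,dt=\frac{\pi^2}6$, and that of the second is at most $\int_1^\infty t^{-2}\,dt=1$. So $\zeta(1+s)-C_s$ has a negative derivative. It tends to Euler's constant $\gamma$ as $s\to0^+$, and $\zeta(\frac43)<3.61<C_{1/3}$. Hence there is a unique root $s_0$, and
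\begin{equation}\label{s0}
s_0<\tfrac13,\qquad\rho_1'(s_0)<0,\qquad\rho_1(s)>1\iff s<s_0.
\end{equation}
The bound $N(p,s)\ge C_s$ is contained in \eqref{ends} and Lemma \ref{L3}.

If $s_0\le s\le1-s_0$, both norms in \eqref{ends} equal $C_s$, and (i) follows by interpolation.

Now let $s<s_0$, so that $N(1,s)=C_s$ and $1<\tau<\rho_1$. The functional $f\mapsto T_sf(1)=\int m^{-s}f(m)\,d\mu(m)$ has norm $\zeta(1+sq)^{1/q}$ on $L^p(\mu)$. Let $T'f$ be the restriction of $T_sf$ to $n\ge2$. The norm of $T'$ is at most $C_s$ on $L^1(\mu)$ and, by \eqref{rho}, at most $C_s\tau$ on $L^\infty(\mu)$. So it is at most $C_s\tau^{1/q}$ on $L^p(\mu)$. Since $\|T_sf\|^p=|T_sf(1)|^p+\|T'f\|^p$, we obtain \eqref{twosided}.

By interpolation, the set of $p$ with $N(p,s)=C_s$ is an interval containing $1$. It is closed because $N(p,s)$ is lower semicontinuous in $p$, being a supremum of continuous functions indexed by pairs of finitely supported sequences. It is bounded because $\zeta(1+sq)^{1/q}\to\zeta(1+s)>C_s$ as $p\to\infty$. This proves (ii), and (iii) follows from \eqref{dual}.
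\end{proof}

\section{The critical exponent}

In this section $0<s<s_0$. We put
\[
\Lambda(s)=\zeta(1+s)\exp\Big(-s\,\frac{\zeta'(1+s)}{\zeta(1+s)}\Big).
\]
Since $\log\zeta$ is convex and $(p-1)(q-1)=1$,
\begin{equation}\label{row}
\zeta(1+sq)^{p-1}\ge\frac{\zeta(1+s)^p}{\Lambda(s)}=\frac{C_s^p\rho_1^p}{\Lambda(s)}.
\end{equation}
In particular, for fixed $s$ the ratio of the two bounds in \eqref{twosided} tends to $1$ exponentially fast as $p\to\infty$.

\begin{theorem}\label{T2}
For $0<s<s_0$,
\[
\max\Big\{30,\frac3s\Big\}\le p^*(s)\le\frac{\log\Lambda(s)}{\log\rho_1(s)}.
\]
Moreover, $p^*(\frac15)<40$.
\end{theorem}

Lower bounds for $p^*$ will come from Schur's test \cite{Schur}, in the following form. Let $r=p-1>0$, let $h$ be a bounded positive sequence, and let $g=(T_sh/C_s)^r$. Then
\begin{equation}\label{schur}
T_{1-s}g\le C_sh^r\quad\Longrightarrow\quad N(p,s)=C_s.
\end{equation}
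Indeed, H\"older's inequality gives $(T_sf)^p\le(T_sh)^rT_s(f^ph^{-r})$ for $f\ge0$, and it remains to integrate with respect to $\mu$.

\begin{lemma}\label{L4}
Let $r>0$. Suppose that $n^{s-1}\rho_n^r\le v_n+e_n$ for all $n\ge1$, where $v_n,e_n\ge0$ and $v_n\le(n-1)^{s-1}$ for $n\ge2$. If
\[
\sum_{n=1}^\infty\frac{v_n}n+\sum_{n=1}^\infty e_n\le C_s,
\]
then $p^*(s)\ge r+1$. In particular, this conclusion holds if $r\ge1$ and
\begin{equation}\label{suf}
\rho_1^r+Z(s)(\tau^r-1)\le C_s+1-\zeta(2-s),
\end{equation}
where $Z(s)=2^{1-s}(\zeta(2-2s)-1)=\sum_{n\ge2}(n^2/2)^{s-1}$.
\end{lemma}

\begin{proof}
Take $h=1$ in \eqref{schur}, so that $g(n)=\rho_n^r$. Lemma \ref{L2}, with $1-s$ in place of $s$, gives for every $m\ge1$
\begin{align*}
m^s\big(T_{1-s}g(m)-C_s\big)&\le m\sum_{n=1}^\infty\frac{v_n}{m+n-1}-C_sm^s+\sum_{n=1}^\infty e_n\\
&\le\sum_{n=1}^\infty\frac{v_n}n-C_s+\sum_{n=1}^\infty e_n\le0.
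\end{align*}
For the last assertion, \eqref{rho} and the convexity of $x^r$ give $\rho_n^r-1\le(2/n)^{1-s}(\tau^r-1)$ for $n\ge2$. So we may take $v_1=\rho_1^r$, $e_1=0$, and $v_n=n^{s-1}$, $e_n=(n^2/2)^{s-1}(\tau^r-1)$ for $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The upper bound follows from \eqref{twosided} and \eqref{row} with $p=p^*(s)$, once we know that $p^*(s)>1$. For the other assertions we prepare two estimates.

First, \eqref{EM} with $\phi(t)=t^{-1-x}$ and $M=2$ gives, for $x>0$,
\[
x\zeta(1+x)\le x+\chi(x),\qquad\chi(x)=2^{-x}\Big(1+\frac{13x}{48}+\frac{x^2}{48}\Big).
\]
Here $\chi(0)=1$, $1+\chi'(0)=\frac{61}{48}-\log2<0.578$, and
\[
2^x\chi''(x)<0.147+0.073x+0.011x^2<0.148\cdot2^x.
\]
Consequently
\begin{equation}\label{G}
x\zeta(1+x)\le G(x):=1+0.578x+0.074x^2,
\end{equation}
and so
\[
\log\rho_1(s)\le H(s):=\log\Big(\frac{\sin\pi s}{\pi s}\,G(s)\Big).
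\]
The function $H$ is concave on $(0,1)$, because $G$ has real negative zeros.

Second, let $n\ge2$ and apply \eqref{EM} with $\phi(t)=t^{-s}(t+n-1)^{-1}$ and $M=1$. We have $\int_0^\infty\phi=C_s(n-1)^{-s}$ and $\int_0^1\phi=\sum_{k\ge1}B(1-s,k)n^{-k}$, where $B$ is the beta function. Expanding $(1-\frac1n)^{-s}$, we get
\begin{equation}\label{expansion}
\rho_n-1=\sum_{k=1}^\infty\frac{\beta_k}{n^k}-\frac{n^s}{C_s}\Big(\sum_{k=1}^\infty\frac{B(1-s,k)}{n^k}-\frac1{2n}-\frac{\theta_n}{12}\Big(\frac sn+\frac1{n^2}\Big)\Big),
\end{equation}
with $0\le\theta_n\le1$ and $\beta_k=\frac{\Gamma(k+s)}{\Gamma(s)\Gamma(k+1)}$.

\medskip\noindent\textit{The case $0<s\le\frac17$.}
We check \eqref{suf}. By monotonicity and \eqref{G},
\[
Z(s)\le Z(\tfrac17)<1.87,\qquad\zeta(2-s)\le\zeta(\tfrac{13}7)<1.81,\qquad C_s\ge C_{1/7}>7.24.
\]
Since $H'(\frac17)>0$, we have $\rho_1\le e^{H(1/7)}<1.0481$, and then $\tau<1.0266$. For $r=29$ the left side of \eqref{suf} is thus less than $3.91+1.87\cdot1.15<6.1$, while the right side exceeds $6.4$. Hence $p^*(s)\ge30$.

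If $s\le\frac1{10}$ we also take $r=\frac3s$. Concavity gives $H(s)\le0.578s$, so $\rho_1\le e^{0.578s}\le1+0.6s$. It follows that $\rho_1^r<5.67$ and $\tau^r\le\exp(1.8\cdot2^{-0.9})<2.63$. The left side of \eqref{suf} is less than $8.8$ and the right side exceeds $9.1$. Hence $p^*(s)\ge\frac3s$. For $s\ge\frac1{10}$ this bound is a consequence of $p^*(s)\ge30$.

\medskip\noindent\textit{The case $\frac17\le s<s_0$.}
Recall that $s<\frac13$. We claim that
\begin{equation}\label{cn}
n(\rho_n-1)\le s\Big(1-n^s\Big(\frac12+\frac{7s}8\Big)\Big),\quad n\ge2.
\end{equation}
Replace $\theta_n$ by $1$ in \eqref{expansion} and group the terms according to $k$. Those with $k\ge3$ are non positive, since the logarithmic convexity of $\Gamma$ gives
\[
\beta_k\le\frac{\Gamma(k)}{\Gamma(s)\Gamma(k+1-s)}=\frac{B(1-s,k)}{C_s}.
\]
For $k=1,2$ we use
\[
\frac1{C_s}=s(1-s)\prod_{j=1}^\infty\Big(1+\frac{s(1-s)}{j(j+1)}\Big)\ge s(1-s)(1+s-s^2).
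\]
For $s\le\frac13$ this yields
\begin{align*}
\frac1{sC_s}\Big(\frac1{1-s}-\frac12-\frac s{12}\Big)&\ge\frac{6+11s-4s^3-s^4}{12}\ge\frac12+\frac{7s}8,\\
\frac1{sC_s}\Big(\frac1{(1-s)(2-s)}-\frac1{12}\Big)&\ge(1+s-s^2)\Big(\frac5{12}+\frac s3+\frac{s^2}8\Big)\ge\frac5{12}+0.73s.
\end{align*}
For $s\ge\frac17$ we have
\[
n^s\Big(\frac5{12}+0.73s\Big)\ge(1+0.69s)\Big(\frac5{12}+0.73s\Big)\ge\frac{1+s}2=\frac{\beta_2}s,
\]
so the term with $k=2$ is non positive as well. The term with $k=1$ gives \eqref{cn}.

The function $1-n^s(\frac12+\frac{7s}8)$ is concave in $s$. Its tangent at $s=\frac16$ is
\[
1-n^{1/6}\Big(\frac12-\frac{31}{288}\log n\Big)-n^{1/6}\Big(\frac78+\frac{31}{48}\log n\Big)s.
\]
Hence the function is at most $x_n-y_ns$, with $x_n,y_n$ as in the following table.
\[
\begin{array}{c|ccccc}
n&2&3&4&5&7\\\hline
x_n&0.523&0.542&0.559&0.573&0.599\\
y_n&1.484&1.902&2.230&2.503&2.948\\
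\kappa_n&1.65&1.32&1.17&1.08&1
\end{array}
\]
In every column $(29x_n+\kappa_n)^2<116y_n\kappa_n$. Therefore $29s(x_n-y_ns)\le\kappa_n(1-s)$ for all $s$. The right side of \eqref{cn} decreases with $n$. So, putting $\kappa_6=1.08$ and $\kappa_n=1$ for $n\ge7$, we have for all $n\ge2$
\[
n^{s-1}\rho_n^{29}\le(n-1)^{s-1}e^{(1-s)\delta_n},\qquad\delta_n=\frac{\kappa_n}n-\log\frac n{n-1}.
\]
Here $\delta_n<0$ for $n\ge5$.

We apply Lemma \ref{L4} with $r=29$, $v_1=\rho_1^{29}$, $v_n=(n-1)^{s-1}$ for $n\ge2$, and
\[
e_n=(n-1)^{-2/3}\big(e^{6\delta_n/7}-1\big),\quad n=2,3,4,
\]
all other $e_n$ being zero. Then $\sum e_n<0.12+0.02+0.01=0.15$, and
\[
\sum_{n=2}^\infty\frac{v_n}n=\sum_{j=1}^\infty\frac{j^s}{j(j+1)}\le\int_1^\infty t^{s-2}\,dt=\frac1{1-s}.
\]
So it suffices to prove
\begin{equation}\label{last}
s\rho_1^{29}\le sC_s-\frac s{1-s}-0.15s.
\end{equation}
We have $sC_s\ge1+1.64s^2+1.5s^4$ and $\frac s{1-s}\le s+\frac43s^2+1.5s^4$. Thus the right side of \eqref{last} is at least $1-1.15s+0.3s^2$, which exceeds $0.98-s$. The function
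\[
\Psi(s)=\log\frac s{0.98-s}+29H(s)
\]
is concave on $(0,\frac13]$, with $\Psi(0.22)=-0.0231\ldots$ and $\Psi'(0.22)=-0.169\ldots$. Its tangent at $0.22$ is negative for $s\ge\frac17$. Hence $s\rho_1^{29}<0.98-s$. This proves \eqref{last}, and $p^*(s)\ge30$ follows.

\medskip\noindent\textit{The case $s=\frac15$, $p=40$.}
We show that \eqref{nec} fails. From $\zeta(\frac65)=5.5915\ldots$ and $C_{1/5}=5.3447\ldots$ we get $\rho_1>1.0461$, so $\rho_1^{40}>6.06$. In \eqref{expansion} we use $\theta_n\ge0$ and $B(\frac45,k)\le\frac{25}{36}$ for $k\ge2$. Dividing by $n$ and summing gives
\[
\sum_{n=2}^\infty\frac{\rho_n-1}n\ge\sum_{k=1}^4\beta_k\big(\zeta(k+1)-1\big)-\frac1{C_{1/5}}\Big(\frac34\big(\zeta(\tfrac95)-1\big)+\frac{25}{36}\sum_{n=2}^\infty\frac{n^{-9/5}}{n-1}\Big).
\]
The numbers $\beta_1,\dots,\beta_4$ are $0.2$, $0.12$, $0.088$, $0.0704$, and the first sum on the right exceeds $0.163$. By \eqref{G}, $\zeta(\frac95)<1.888$. The last series is less than $0.43$: its terms with $n\le10$ add up to less than $0.419$, and the others to less than $1.1\int_{10}^\infty t^{-14/5}\,dt<0.01$. Altogether the right side exceeds $-0.0176$. Bernoulli's inequality now gives
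\[
\sum_{n=1}^\infty\frac{\rho_n^{40}-1}n>5.06-40\cdot0.0176>4.35>\pi\cot\frac\pi5=4.324\ldots.
\]
By Lemma \ref{L3}, $p^*(\frac15)<40$.
\end{proof}

Next we find the behaviour of $p^*$ at both ends of its domain. The formulas involve Euler's constant $\gamma$ and the number
\[
c_0=\frac{\log\Lambda(s_0)}{|\rho_1'(s_0)|}\approx3.47.
\]

\begin{theorem}\label{T3}
We have
\[
p^*(s)=\frac{\log\frac1s+o(1)}{\gamma s}\quad(s\to0^+),\qquad
p^*(s)=\frac{c_0+o(1)}{s_0-s}\quad(s\to s_0^-).
\]
\end{theorem}

\begin{proof}
\textit{The case $s\to0^+$.}
Here $\log\rho_1=\gamma s+O(s^2)$ and $\Lambda(s)=O(\frac1s)$. By Theorem \ref{T2}, $sp^*(s)=O(\log\frac1s)$. It is therefore enough to prove that $s\rho_1^{p^*(s)}\to1$.

Apply \eqref{nec} with $p=p^*(s)$, and estimate the terms with $n\ge2$ by Bernoulli's inequality and \eqref{rho}. This gives
\[
\rho_1^{p^*(s)}\le1+\pi\cot\pi s+p^*(s)\,\frac{\zeta(2-s)-1}{(1-s)C_s}=\frac1s+O\Big(\log\frac1s\Big).
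\]
Conversely, fix $0<c<1$ and define $r$ by $\rho_1^r=c/s$. Since $\log\tau/\log\rho_1\to\frac12$, we have $\tau^r=o(\frac1s)$. The right side of \eqref{suf} is $\frac1s+O(1)$, so \eqref{suf} holds for small $s$. Hence $s\rho_1^{p^*(s)}\ge c$ for small $s$.

\medskip\noindent\textit{The case $s\to s_0^-$.}
By \eqref{s0} it is enough to prove that $\rho_1^{p^*(s)}\to\Lambda(s_0)$. Theorem \ref{T2} gives $\rho_1^{p^*(s)}\le\Lambda(s)$. Fix $1<b<\Lambda(s_0)$ and define $r=r(s)$ by $\rho_1^r=b$, so that $r\to\infty$. We shall show that $p^*(s)\ge r+1$ for $s$ close to $s_0$.

The numbers $\omega_m(s)=m^{-1-s}/\zeta(1+s)$ add up to $1$. As $L\to\infty$,
\[
\frac1L\exp\sum_{m=1}^\infty\omega_m(s_0)\log(1+Lm^{-s_0})\longrightarrow\exp\Big(s_0\frac{\zeta'(1+s_0)}{\zeta(1+s_0)}\Big)=\frac{C_{s_0}}{\Lambda(s_0)}.
\]
We can thus fix $L>0$ such that
\begin{equation}\label{choice}
b\exp\sum_{m=1}^\infty\omega_m(s_0)\log(1+Lm^{-s_0})<LC_{s_0}.
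\end{equation}
Fix also an integer $M$ with $M^{s_0}>L$. We use \eqref{schur} with
\[
h(m)=(1+Lm^{-s})^{1/r}\quad(m\le M),\qquad h(m)=1\quad(m>M).
\]

First,
\[
g(1)=b\Big(1+\sum_{m\le M}\omega_m(s)\big(h(m)-1\big)\Big)^r
\]
converges to a limit not exceeding the left side of \eqref{choice}. So $g(1)<LC_s$ for $s$ close to $s_0$.

Next, $0\le h-1\le L/r$ when $r\ge1$. Together with \eqref{mono}, this gives for $n\ge2$
\[
\frac{T_sh(n)}{C_s}\le1+n^{s-1}\Big(2^{1-s}(\rho_2-1)+\frac{LM}{rC_s}\Big).
\]
The expression in parentheses tends to $2^{1-s_0}(\rho_2(s_0)-1)$. This number is negative, by \eqref{mono} and $\rho_1(s_0)=1$. Hence, for $s$ close to $s_0$, we have $g(n)\le1$ for all $n\ge2$. Moreover, $g(n)\to0$ for each fixed $n\ge2$.

By Lemma \ref{L2}, the function
\[
\Delta(x)=x\sum_{n=2}^\infty\frac{n^{s-1}g(n)}{x+n-1}-C_sx^s
\]
is decreasing. By dominated convergence, $\Delta(x)\to-C_{s_0}x^{s_0}$ for each fixed $x$. So $\Delta(1)<0$ and $\Delta(M)<-LC_s$ for $s$ close to $s_0$. The hypothesis of \eqref{schur} reads
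\[
g(1)+\Delta(m)\le C_sm^s\big(h(m)^r-1\big),\quad m\ge1.
\]
The right side equals $LC_s$ for $m\le M$ and $0$ for $m>M$, so the inequality holds in both ranges.
\end{proof}

\section{The norm of the Hilbert matrix on the spaces $K^p_\alpha$}

We now return to \eqref{formula}. Let $1<p<\infty$ and $-1<\alpha<p-1$. For $f(z)=\sum a_mz^m$, the sequence $A_m=m^{\alpha/p}a_{m-1}$, $m\ge1$, has $\ell^p$ norm $\|f\|_{K^p_\alpha}$. By $\ell^p$ duality,
\begin{equation}\label{ident}
\|\cH\|_{K^p_\alpha\to K^p_\alpha}=N(p,s),\qquad s=\frac{1+\alpha}p.
\end{equation}
By \eqref{dual}, the norm is unchanged when $(p,\alpha)$ is replaced by $(q,-\frac\alpha{p-1})$. So it is enough to describe the exceptional weights for $p\ge2$. Put
\[
\alpha_-(p)=\frac{\log p-\log\log p+\log\gamma}\gamma-1,\qquad\alpha_+(p)=s_0p-1-c_0.
\]

\begin{theorem}\label{T4}
Let $1<p<\infty$, $-1<\alpha<p-1$ and $s=\frac{1+\alpha}p$.
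\begin{enumerate}
\item[(i)] There is a number $p_0$, $30\le p_0<40$, such that \eqref{formula} holds for all $\alpha\in(-1,p-1)$ if and only if $\max\{p,q\}\le p_0$.
\item[(ii)] If $p\ge2$, then \eqref{formula} fails if and only if $s<s_0$ and $p>p^*(s)$. In particular, it holds whenever $\alpha\le2$ or $\alpha\ge s_0p-1$, and it fails for $p\ge40$, $\alpha=\frac p5-1$.
\item[(iii)] Let $\epsilon>0$. For all sufficiently large $p$, formula \eqref{formula} fails when
\[
\alpha_-(p)+\epsilon\le\alpha\le\alpha_+(p)-\epsilon,
\]
and holds when $\alpha\le\alpha_-(p)-\epsilon$ or $\alpha\ge\alpha_+(p)+\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from \eqref{ident} and Theorems \ref{T1} and \ref{T2}, with $p_0=\inf_{0<s<s_0}p^*(s)$. For (ii), note that $q\le2$, so there is no failure for $s>1-s_0$.

For (iii), use Theorem \ref{T3} to choose $0<\delta<s_0/2$ such that
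\begin{align*}
|\gamma sp^*(s)+\log s|&<\gamma\epsilon/2\quad\text{for }0<s<\delta,\\
|(s_0-s)p^*(s)-c_0|&<\epsilon\quad\text{for }s_0-\delta<s<s_0.
\end{align*}
By Theorem \ref{T2}, $p^*$ is bounded on $[\delta,s_0-\delta]$. So for large $p$ the formula fails throughout this range of $s$, and the corresponding $\alpha$ lie between $\alpha_-(p)+\epsilon$ and $\alpha_+(p)-\epsilon$. For $s\ge s_0$ the formula holds by (ii).

If $s<\delta$, then $\gamma s(p-p^*(s))$ differs by less than $\gamma\epsilon/2$ from
\[
F(\alpha)=\gamma(1+\alpha)+\log(1+\alpha)-\log p.
\]
We have $F'>\gamma$, and $F(\alpha_-(p))\to0$ as $p\to\infty$. Hence, for large $p$, the difference $p-p^*(s)$ is positive when $\alpha\ge\alpha_-(p)+\epsilon$ and negative when $\alpha\le\alpha_-(p)-\epsilon$.

If $s_0-\delta<s<s_0$, then $(s_0-s)(p-p^*(s))$ differs by less than $\epsilon$ from $\alpha_+(p)-\alpha$. So $p-p^*(s)$ is positive when $\alpha\le\alpha_+(p)-\epsilon$ and negative when $\alpha\ge\alpha_+(p)+\epsilon$. An application of (ii) completes the proof.
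\end{proof}

Part (ii), together with duality, contains both Hilbert's inequality ($\alpha=0$) and the theorem of \cite{DGP} ($\alpha=p-2$). We have not found closed expressions for $p^*(s)$ or $p_0$. Where \eqref{formula} fails we do not have an exact formula for the norm, only the estimate \eqref{twosided}, whose relative error is exponentially small in $p$ for fixed $s$.

\end{document}
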